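\documentclass{amsart}

\title{De Rham comparison with compact support via the class of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts, amssymb}
\usepackage[cmtip, all]{xy}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cpt}{\mathrm{c}}
\newcommand{\dR}{\mathrm{dR}}
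\newcommand{\et}{\text{\rm \'et}}
\newcommand{\proket}{\text{\rm prok\'et}}
\newcommand{\BdR}{B_{\dR}}
\newcommand{\OBdl}{\cO\mathbb{B}_{\dR, \log}}
\newcommand{\DdR}{D_{\dR}^{\mathrm{alg}}}
\newcommand{\DR}{\mathit{DR}_{\log}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\begin{abstract}
    We give a short proof of the theorem of Lan, Liu, and Zhu that compares the compactly supported \'etale and de Rham cohomology of a de Rham local system on a smooth algebraic variety over a $p$-adic field, compatibly with Poincar\'e duality and with forgetting supports.  We define the isomorphism as the dual of the one without supports.  Forgetting supports is contraction with the class of the diagonal, and a deformation to the normal cone shows that the isomorphism without supports preserves this class.  No period sheaf with a support condition is needed.
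\end{abstract}

\maketitle

\tableofcontents

\numberwithin{equation}{section}

\section{Introduction}\label{sec-intro}

Let $U$ be a smooth algebraic variety over a $p$-adic field $k$.  To each de Rham local system $\bL$ on $U$, Diao, Lan, Liu, and Zhu \cite[Thm.~1.1]{DLLZb} attached a filtered regular connection $\DdR(\bL)$ and a Galois-equivariant filtered isomorphism
\[
    \rho: H^i_\et(U_{\kbar}, \bL) \otimes_{\bQ_p} \BdR \xrightarrow{\sim} H^i_\dR\bigl(U, \DdR(\bL)\bigr) \otimes_k \BdR.
\]
The counterpart with compact support is the main theorem of Lan, Liu, and Zhu \cite{LLZ}.  The purpose of this paper is to deduce it from $\rho$ by a short geometric argument.  In both cohomology theories, we write $\iota: H^i_\cpt \to H^i$ for the morphism forgetting supports, and $\langle \cdot, \cdot \rangle$ for the Poincar\'e duality pairing.

\begin{thm}[{\cite[Thm.~1.1]{LLZ}}]\label{thm-main}
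    For all $U$ and $\bL$ as above, with $E := \DdR(\bL)$, there is a canonical $\Gal(\kbar / k)$-equivariant filtered isomorphism
    \[
        \rho_\cpt: H^i_{\et, \cpt}(U_{\kbar}, \bL) \otimes_{\bQ_p} \BdR \xrightarrow{\sim} H^i_{\dR, \cpt}(U, E) \otimes_k \BdR
    \]
    with the following properties:
    \begin{enumerate}
        \item\label{main-forget}  The square
            \[
                \xymatrix{ {H^i_{\et, \cpt}(U_{\kbar}, \bL) \otimes_{\bQ_p} \BdR} \ar[r]^-{\rho_\cpt} \ar[d]_-\iota & {H^i_{\dR, \cpt}(U, E) \otimes_k \BdR} \ar[d]^-\iota \\
                {H^i_\et(U_{\kbar}, \bL) \otimes_{\bQ_p} \BdR} \ar[r]^-\rho & {H^i_\dR(U, E) \otimes_k \BdR} }
            \]
            commutes, and both morphisms $\iota$ are strict for the filtrations.

        \item\label{main-dual}  If $U$ has pure dimension $d$, then $\langle \rho_\cpt(x), \rho(y) \rangle = \langle x, y \rangle$ for all $x \in H^i_{\et, \cpt}(U_{\kbar}, \bL)$ and $y \in H^{2d - i}_\et\bigl(U_{\kbar}, \bL^\vee(d)\bigr)$.
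    \end{enumerate}
\end{thm}

Property (\ref{main-dual}) determines $\rho_\cpt$, and can serve as its definition.  This option is considered in the introduction of \cite{LLZ}, and is set aside there because it gives no evident access to (\ref{main-forget}).  The proof in \cite{LLZ} instead rebuilds the comparison with support conditions.  It requires a primitive comparison theorem on the boundary strata, new period sheaves with their Poincar\'e lemma and direct images, and trace morphisms for rigid analytic varieties.

We do take (\ref{main-dual}) as the definition, and we prove (\ref{main-forget}) in two steps.  First, under Poincar\'e duality, $\iota$ corresponds to the class of the diagonal
\[
    \Delta_*(\id_\bL) \in H^{2d}\bigl(U \times U, \bL^\vee(d) \boxtimes \bL\bigr).
\]
This class lies in cohomology \emph{without} supports, even though $U$ is not proper.  So (\ref{main-forget}) is an assertion about $\rho$ alone, on $U \times U$.  Second, $\rho$ preserves such Gysin classes.  Indeed, the discrepancy vanishes off the diagonal, and therefore comes from a horizontal section on it.  After a deformation to the normal cone, this section can be evaluated on a projective space on which the coefficients are constant.  There it vanishes, because $\rho$ preserves the hyperplane class.  This last fact is our only computation with period sheaves.

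Both devices have precedents.  Deformation to the normal cone is the classical way to show that a multiplicative transformation of cohomology theories respects Gysin morphisms (see \cite[Ch.~5 and Sec.~15.2]{Ful} and \cite{Pan}).  For $p$-adic periods with constant coefficients, it was used by Beilinson \cite[Sec.~3]{Bei} (see also \cite[Sec.~6]{SZ}), and this is the closest antecedent of our Proposition~\ref{prop-Gysin}.  For proper varieties and constant coefficients, the formal compatibilities of Scholze's isomorphism \cite{Sch} were studied by Ito, Ito, and Koshikawa \cite[Sec.~11]{IIK} and by Betts and Stix \cite[Sec.~3]{BS}.  The class of the diagonal is also the basis of the simple proofs of rigid analytic Poincar\'e duality in \cite{LRZ} and \cite{LNRZ}.  Our contribution is a form of the deformation argument that allows coefficients and applies $\rho$ only to cohomology without supports, together with the observation that this suffices for Theorem~\ref{thm-main}.

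We prove Theorem~\ref{thm-main} in full, with no assumption on the monodromy of $\bL$ at infinity, and we use no result of \cite{LLZ}.  That paper also treats partial compact supports and nonalgebraic rigid varieties, and we do not reprove those results.  When the monodromy at infinity is not unipotent, some care is needed in defining the Hodge filtration on $H^i_{\dR, \cpt}(U, E)$; see Remark~\ref{rem-fil}.

\subsection*{Outline of this paper}

In Section~\ref{sec-rho}, we recall the construction of $\rho$, and check that it respects pullbacks, cup products, and the hyperplane class.  Section~\ref{sec-dual} is classical in nature: it treats the Hodge filtration under duality, Gysin morphisms, and the formula for $\iota$.  In Section~\ref{sec-comp}, we carry out the deformation argument and deduce Theorem~\ref{thm-main}.

\subsection*{Notation and conventions}

The field $k$ is complete and discretely valued, of characteristic zero, with perfect residue field of characteristic $p$.  We write $K$ for the completion of an algebraic closure $\kbar$.  Varieties are separated and of finite type over $k$, and need not be geometrically connected.  In particular, a closed point is a smooth variety.  Local systems are lisse \'etale $\bQ_p$-sheaves.  A \emph{filtered isomorphism} maps each $\Fil^a$ onto $\Fil^a$.  A \emph{good compactification} $(X, D)$ of $U$ is a smooth proper $X$ containing $U$ as the complement of a simple normal crossings divisor $D$.  By the theorems of Nagata and Hironaka, these exist, and any morphism of smooth varieties extends to suitable good compactifications.

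On the de Rham side, the twist $(n)$ only shifts filtrations: $\Fil^a\bigl(E(n)\bigr) = \Fil^{a + n} E$.  We identify $\DdR\bigl(\bQ_p(1)\bigr)$ with $\cO(1)$ in this sense by the basis $\epsilon \otimes t^{-1}$, where $\epsilon$ is a generator of $\bZ_p(1)$ and $t = \log [\epsilon]$.  First Chern classes are defined by the Kummer sequence and by $\dlog: \cO^\times[-1] \to \Omega^\bullet$, respectively, and $h$ denotes the hyperplane class of a projective space.

\numberwithin{equation}{subsection}

\section{The comparison isomorphism without supports}\label{sec-rho}

\subsection{Review of the construction}\label{sec-review}

Let $(X, D)$ be a good compactification of $U$.  We view $X^\an$ as a log adic space by means of $D$, with pro-Kummer \'etale site $X_\proket$ and projection $\mu: X_\proket \to X^\an$.  A local system $\bL$ on $U$ extends canonically to a $\widehat{\bQ}_p$-local system $\widehat{\bL}$ on $X_\proket$, and
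\begin{equation}\label{eq-purity}
    H^i_\et(U_{\kbar}, \bL) \cong H^i(X_{K, \proket}, \widehat{\bL}),
\end{equation}
because both sides pull back isomorphically to the cohomology of $U_K^\an$ (see \cite[Cor.~6.3.4]{DLLZa} and \cite[Sec.~4.1]{DLLZb}).  Let $\OBdl$ be the period sheaf of \cite[Def.~2.2.10]{DLLZb}.  Its log de Rham complex is a sheaf of differential graded algebras, $\BdR$-linear over $X_K$, and functorial in the log adic space.  Put
\[
    \cC(\bL) := \widehat{\bL} \otimes_{\widehat{\bQ}_p} \OBdl \otimes_{\cO_X} \Omega_X^\bullet(\log D).
\]
For a filtered vector bundle $F$ on $X$ with an integrable log connection, $\DR(F)$ denotes the log de Rham complex, whose $\Fil^a$ is $\Fil^{a - n} F \otimes \Omega_X^n(\log D)$ in degree $n$.

The following is \cite[Thm.~1.1]{DLLZb}, with its construction made explicit.

\begin{thm}[{\cite[Thm.~3.2.7, and Sec.~3.6 and 4.1]{DLLZb}}]\label{thm-DLLZ}
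    Suppose that $\bL$ is de Rham.
    \begin{enumerate}
        \item  The sheaf $\mu_*(\widehat{\bL} \otimes \OBdl)$ is the analytification of a vector bundle $\overline{E}$ on $X$, with an integrable log connection and a filtration by subbundles satisfying Griffiths transversality.  The eigenvalues of its residues lie in $\bQ \cap [0, 1)$.  The rule $\bL \mapsto \DdR(\bL) = E := \overline{E}|_U$ is a tensor functor to filtered connections, independent of $X$.

        \item  The Hodge--de Rham spectral sequence for $H^i_\dR(U, E) = H^i\bigl(X, \DR(\overline{E})\bigr)$ degenerates on its first page.

        \item  The natural morphisms of complexes
            \begin{equation}\label{eq-arrows}
                \widehat{\bL} \to \cC(\bL) \leftarrow \mu^{-1} \DR(\overline{E}^\an)
            \end{equation}
            induce isomorphisms
            \[
                H^i_\et(U_{\kbar}, \bL) \otimes_{\bQ_p} \BdR \xrightarrow{\alpha} H^i\bigl(X_{K, \proket}, \cC(\bL)\bigr) \xleftarrow{\beta} H^i_\dR(U, E) \otimes_k \BdR,
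            \]
            and $\rho = \beta^{-1} \alpha$ is a $\Gal(\kbar / k)$-equivariant filtered isomorphism.
    \end{enumerate}
\end{thm}

From now on, all local systems are de Rham.  This condition is stable under tensor products, duals, and pullbacks, and $\DdR$ commutes with these operations (see \cite[Thm.~3.9]{LZ} and \cite[Sec.~4.1]{DLLZb}).

\subsection{Pullbacks, cup products, and the hyperplane class}

\begin{lem}\label{lem-funct}
    The isomorphism $\rho$ is natural in $\bL$, maps $1$ to $1$, and commutes with cup products and with pullbacks along arbitrary morphisms of smooth varieties.  Hence, it also commutes with exterior products.
\end{lem}
\begin{proof}
    The identification \eqref{eq-purity} has these properties, being defined by pullbacks.  So it suffices to check them for the two arrows in \eqref{eq-arrows}.  These are visibly natural and unital.

    Multiplication in $\OBdl$ and the wedge product give a morphism of complexes $\cC(\bL_1) \otimes \cC(\bL_2) \to \cC(\bL_1 \otimes \bL_2)$, which extends the identity of $\widehat{\bL}_1 \otimes \widehat{\bL}_2$.  In degree zero, by applying $\mu_*$ and GAGA, it gives the morphism $\overline{E}_1 \otimes \overline{E}_2 \to \overline{E_1 \otimes E_2}$ whose restriction to $U$ is the tensor structure of $\DdR$.  Thus both arrows are multiplicative.

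    Finally, extend a given $f: U' \to U$ to good compactifications $\overline{f}: X' \to X$.  Since $\overline{f}^{-1}(D) \subset D'$ as sets, $\overline{f}$ defines a morphism of log adic spaces, and hence a morphism $\overline{f}^{-1} \cC(\bL) \to \cC(f^{-1} \bL)$ extending the identity of $\overline{f}^{-1} \widehat{\bL}$.  In degree zero, by adjunction and GAGA, it gives the morphism $\overline{f}^* \overline{E} \to \overline{\DdR(f^{-1} \bL)}$ whose restriction to $U'$ is the pullback isomorphism for $\DdR$.  Thus both arrows commute with pullback.
\end{proof}

Taking $f = \id_U$ shows that $\rho$ does not depend on $X$.  The next lemma is known (see \cite[Sec.~11]{IIK}), and we include its proof for completeness.

\begin{lem}\label{lem-Chern}
    On $\bP^n_k$, we have $\rho(h) = h$.
\end{lem}
\begin{proof}
    Take $X = \bP^n_k$ and $D = \emptyset$, so that we are working on the pro-\'etale site of $X_K$.  Units have compatible $p$-power roots locally on this site.  Therefore, the complex
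    \[
        \cK := \Bigl[ \varprojlim_{x \mapsto x^p} \cO^\times \to \cO^\times \Bigr], \qquad g = (g_0, g_1, \ldots) \mapsto g_0^{-1},
    \]
    in degrees $0$ and $1$, is a resolution of $\widehat{\bZ}_p(1)$.  With this sign in the differential, the inclusion $\cO^\times[-1] \to \cK$ induces the Kummer connecting morphism $H^1(\cO^\times) \to H^2\bigl(\widehat{\bZ}_p(1)\bigr)$.

    Each section $g$ defines a unit $g^\flat$ of the tilted structure sheaf.  The element $[g^\flat] / g_0$ of $\cO\mathbb{B}_\dR^+$ is congruent to $1$ modulo $\ker \theta$, so its logarithm converges, and $\nabla \log([g^\flat] / g_0) = \dlog(g_0^{-1})$.  Identify $\cC\bigl(\bQ_p(1)\bigr)$ with $\cC(\bQ_p)$ by $\epsilon \otimes s \mapsto ts$.  We obtain a morphism of complexes $\cK \to \cC\bigl(\bQ_p(1)\bigr)$, given by
    \[
        g \mapsto \log([g^\flat] / g_0) \ \text{ in degree $0$}, \qquad u \mapsto \dlog u \ \text{ in degree $1$}.
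    \]
    On $\widehat{\bZ}_p(1)$, it is $\epsilon \mapsto t$, which is the left arrow in \eqref{eq-arrows}.  On $\cO^\times[-1]$, it is $\dlog$ followed by the right arrow.  Hence, the image of the class of the hyperplane bundle under $H^1(\cO^\times) \to H^2(\cK) \to H^2\bigl(\cC(\bQ_p(1))\bigr)$ equals both $\alpha(h)$ and $\beta(h)$.
\end{proof}

Period sheaves will not appear again.

\section{Poincar\'e duality and Gysin morphisms}\label{sec-dual}

In this section, $U$ has pure dimension $d$, and $(X, D)$, $E$, and $\overline{E}$ are as in Section~\ref{sec-review}.

\subsection{De Rham cohomology with compact support}\label{sec-dR-cpt}

\begin{defn}\label{def-cpt}
    Let $E^\cpt := (\overline{E^\vee})^\vee(-D)$, with the dual filtration.  We put
    \[
        H^i_{\dR, \cpt}(U, E) := H^i\bigl(X, \DR(E^\cpt)\bigr),
    \]
    and filter it by the images of the groups $H^i\bigl(X, \Fil^a \DR(E^\cpt)\bigr)$.
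\end{defn}

Thus $E^\cpt$ is Deligne's extension of $E$ whose residues have eigenvalues in $(0, 1]$, and $\Fil^a E^\cpt$ is the subbundle extending $\Fil^a E$.  The group $H^i_{\dR, \cpt}(U, E)$ is the usual one.  Indeed, over $\bC$, the log de Rham complex of any extension whose residues have positive rational eigenvalues represents the extension by zero of the sheaf of horizontal sections (see \cite[2.9--2.12]{EV92}).

Put $A := \DR(E^\cpt)$ and $B := \DR\bigl(\overline{E^\vee}(d)\bigr)$.  Contraction and the wedge product give a pairing of complexes
\begin{equation}\label{eq-pairing}
    A \otimes_k B \to \Omega_X^\bullet(\log D)(-D) \subset \Omega_X^\bullet.
\end{equation}
Together with the trace on $H^{2d}(X, \Omega_X^\bullet) \cong H^d(X, \Omega_X^d)$, it defines the Poincar\'e duality pairing between $H^i_{\dR, \cpt}(U, E)$ and $H^{2d - i}_\dR\bigl(U, E^\vee(d)\bigr)$.  The following is a filtered form of the duality in \cite[App.~A]{EV86}.

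\begin{lem}\label{lem-fil-dual}
    This pairing is perfect, and $\Fil^a H^i_{\dR, \cpt}(U, E)$ is the annihilator of $\Fil^{1 - a} H^{2d - i}_\dR\bigl(U, E^\vee(d)\bigr)$.  Moreover, the Hodge--de Rham spectral sequence for $H^i_{\dR, \cpt}(U, E)$ degenerates on its first page.
\end{lem}
\begin{proof}
    We have
    \[
    \begin{split}
        \Fil^a A^n & = \Fil^{a - n} E^\cpt \otimes \Omega_X^n(\log D), \\
        \Fil^{1 - a} B^m & = \Fil^{1 - a + d - m} \overline{E^\vee} \otimes \Omega_X^m(\log D).
    \end{split}
    \]
    These pair to zero under \eqref{eq-pairing}: for $n + m \leq d$ by the definition of the dual filtration, and for $n + m > d$ by degree.  For $n + m = d$, they are exact annihilators under the perfect pairing $A^n \otimes B^{d - n} \to \Omega_X^d$.  Hence, for $P := \Fil^a A$ and $Q := B / \Fil^{1 - a} B$, we have a pairing of complexes $P \otimes_k Q \to \Omega_X^\bullet$ under which the vector bundles $P^n$ and $Q^{d - n}$ are Serre dual.

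    It induces pairings between the stupid truncations $\sigma^{\geq n} P$ and $\sigma^{\leq d - n} Q$.  By Serre duality, the five lemma, and descending induction on $n$, these are perfect on hypercohomology.  So $H^i(X, P)$ is dual to $H^{2d - i}(X, Q)$.  For $a \ll 0$, this is the first assertion.  For general $a$, it shows that
    \[
        H^i(X, \Fil^a A) \to H^i(X, A) \quad \text{and} \quad H^{2d - i}(X, B) \to H^{2d - i}(X, B / \Fil^{1 - a} B)
    \]
    are transposes of each other.  The image of the first map is therefore the annihilator of the kernel of the second, which is the second assertion.  The second map is surjective by Theorem~\ref{thm-DLLZ}(2), so the first is injective for all $a$ and $i$, which is the third assertion.
\end{proof}

\begin{rk}\label{rem-fil}
    In \cite{LLZ}, the cohomology with compact support is first defined using $\overline{E}(-D)$, and the comparison is then obtained through $E^\cpt$ (see \cite[Sec.~3.1 and 3.5]{LLZ}).  The inclusion $\overline{E}(-D) \subset E^\cpt$ is an equality when the residues are nilpotent, and it always induces a quasi-isomorphism of log de Rham complexes.  But this need not be a filtered quasi-isomorphism, and the filtration in Theorem~\ref{thm-main} has to be the one defined by $E^\cpt$.

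    For example, let $D$ consist of four $k$-points of $X = \bP^1_k$, and let $\bL$ be the sign local system of a double cover branched along $D$.  Then $\overline{E}$ is a line bundle of degree $-2$ with residues $\frac{1}{2}$, and $\gr \overline{E} = \gr^0 \overline{E}$.  So $E^\cpt = \overline{E}$, and $\iota$ is bijective.  The space $\Fil^1 H^1_\dR(U, E) = H^0\bigl(X, \overline{E} \otimes \Omega_X^1(\log D)\bigr)$ is a line.  On the other hand, $\overline{E}(-D) \otimes \Omega_X^1(\log D)$ has degree $-4$.  So the filtration defined by $\overline{E}(-D)$ has $\Fil^1 = 0$ on $H^1_{\dR, \cpt}(U, E)$, and $\iota$ is not strict for it.
\end{rk}

\subsection{Gysin morphisms and the class of the diagonal}\label{sec-Gysin}

For a de Rham local system $\bM$ on a smooth variety $W$, put
\[
    \cH^i_\et(W, \bM) := H^i_\et(W_{\kbar}, \bM) \otimes_{\bQ_p} \BdR, \qquad \cH^i_\dR(W, \bM) := H^i_\dR\bigl(W, \DdR(\bM)\bigr) \otimes_k \BdR.
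\]
In this subsection, $\cH$ stands for either theory, and $\cH_\cpt$ for its version with compact support.  Pullbacks of $\bM$ are again denoted by $\bM$.  We use the following classical properties, each of which concerns one theory at a time.

\begin{enumerate}
    \item[(P)]  For $W$ of pure dimension $n$, the trace $\tr: \cH^{2n}_\cpt\bigl(W, \bQ_p(n)\bigr) \to \BdR$ makes $\langle x, y \rangle = \tr(x \cup y)$ a perfect pairing between $\cH^i_\cpt(W, \bM)$ and $\cH^{2n - i}\bigl(W, \bM^\vee(n)\bigr)$.  We have $\tr(u \times v) = \tr(u) \tr(v)$, and $\tr(h^n) = 1$ on $\bP^n_k$.  (The last condition fixes the sign of the trace.)
\end{enumerate}

Let $\imath: Z \to W$ be a closed immersion of smooth varieties of pure dimensions $n - c$ and $n$.  The \emph{Gysin morphism} $\imath_*: \cH^0(Z, \bM) \to \cH^{2c}\bigl(W, \bM(c)\bigr)$ is defined by
\begin{equation}\label{eq-Gysin}
    \langle u, \imath_* a \rangle = \langle \imath^* u, a \rangle \quad \text{for all } u \in \cH^{2n - 2c}_\cpt\bigl(W, \bM^\vee(n - c)\bigr).
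\end{equation}
A morphism $f: W' \to W$ from a smooth variety of pure dimension is \emph{transversal} to $Z$ if $Z' := Z \times_W W'$ is smooth and of pure codimension $c$ in $W'$.

\begin{enumerate}
    \item[(G1)]  The image of $\imath_*$ is the kernel of $\cH^{2c}\bigl(W, \bM(c)\bigr) \to \cH^{2c}\bigl(W - Z, \bM(c)\bigr)$.

    \item[(G2)]  If $f$ is transversal to $Z$, and $\imath': Z' \to W'$ is the induced immersion, then $f^*(\imath_* a) = \imath'_*(a|_{Z'})$.
\end{enumerate}

Here (G1) is the transpose of the excision sequence for $\cH_\cpt$.  Property (G2) holds because $\imath_*$ is the cup product with the fundamental class of $Z$, which is compatible with transversal pullback.  For \'etale cohomology, see \cite[XVIII, Sec.~2 and 3.2]{SGA4} and \cite[Cycle, Sec.~2]{SGA45}.

For de Rham cohomology, the operations involved are defined on log de Rham complexes over $k$.  (For $\cH_\cpt$, note that positivity of the eigenvalues of residues is preserved by exterior products, and by pullback along a compactification of a proper morphism.)  The varieties and connections in any one assertion descend to a finitely generated subfield of $k$, which we embed in $\bC$.  By \cite[II, Sec.~6]{Del} and \cite[2.9--2.12]{EV92}, the three properties then become the usual statements about Poincar\'e duality and Thom classes for local systems on complex manifolds.

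\begin{lem}\label{lem-point}
    Let $z$ be the spectrum of a finite extension of $k$, let $s$ be a section of $q: \bP^c_z \to z$, and suppose that $\bM$ is pulled back from $z$.  Then $s_*$ is injective, and $s_* a = q^* a \cup h^c$ for all $a \in \cH^0(z, \bM)$.
\end{lem}
\begin{proof}
    On $\cH^0$, the maps $q^*$ and $s^*$ are inverse bijections, so the transpose $s_*$ of $s^*$ is bijective.  For $u \in \cH^0(z, \bM^\vee)$, property (P) for $\bP^c_z = z \times \bP^c_k$ gives $\langle q^* u, q^* a \cup h^c \rangle = \langle u, a \rangle$.  This equals $\langle q^* u, s_* a \rangle$, by \eqref{eq-Gysin}.
\end{proof}

Let $\Delta: U \to U \times U$ be the diagonal, view $\id_\bL$ as an element of $\cH^0(U, \bL^\vee \otimes \bL)$, and put
\[
    \delta := \Delta_*(\id_\bL) \in \cH^{2d}\bigl(U \times U, \bL^\vee(d) \boxtimes \bL\bigr).
\]
We set $\langle x, y \rangle = 0$ when the degrees of $x$ and $y$ are not complementary.

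\begin{lem}\label{lem-diag}
    Suppose that $\delta = \sum_j y_j \times x_j$, for finitely many homogeneous classes $y_j \in \cH^*\bigl(U, \bL^\vee(d)\bigr)$ and $x_j \in \cH^*(U, \bL)$ with $\deg y_j + \deg x_j = 2d$.  Then
    \[
        \iota(x) = \sum_j \, \langle x, y_j \rangle \, x_j \quad \text{for all } x \in \cH^i_\cpt(U, \bL).
    \]
\end{lem}
\begin{proof}
    Let $y \in \cH^{2d - i}_\cpt\bigl(U, \bL^\vee(d)\bigr)$.  By \eqref{eq-Gysin},
    \[
        \langle x \times y, \delta \rangle = \langle \Delta^*(x \times y), \id_\bL \rangle = \tr(x \cup y) = (-1)^i \langle y, \iota(x) \rangle.
    \]
    On the other hand, $(x \times y) \cup (y_j \times x_j) = (-1)^{i \deg y_j} (x \cup y_j) \times (y \cup x_j)$.  This vanishes unless $\deg y_j = 2d - i$, since otherwise one factor has degree greater than $2d$.  So (P) gives
    \[
        \langle x \times y, \delta \rangle = (-1)^i \sum_j \, \langle x, y_j \rangle \, \langle y, x_j \rangle.
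    \]
    The lemma follows, because $y$ is arbitrary and the pairing is perfect.
\end{proof}

\section{Comparison theorems}\label{sec-comp}

\subsection{Comparison of Gysin morphisms}

The following is the main step of the proof.

\begin{prop}\label{prop-Gysin}
    Let $\imath: Z \to W$ and $\bM$ be as in Section~\ref{sec-Gysin}.  Then $\rho(\imath_* a) = \imath_* \rho(a)$ for all $a \in \cH^0_\et(Z, \bM)$.
\end{prop}
\begin{proof}
    Consider the discrepancy
    \[
        e(\imath, a) := \rho(\imath_* a) - \imath_* \rho(a) \in \cH^{2c}_\dR\bigl(W, \bM(c)\bigr).
    \]
    It has three properties:
    \begin{enumerate}
        \item[(a)]  It lies in the image of the de Rham Gysin morphism $\imath_*$.  Indeed, both of its terms vanish on $W - Z$, by (G1) and Lemma~\ref{lem-funct}, and so (G1) applies again.

        \item[(b)]  It commutes with transversal pullback, by (G2) and Lemma~\ref{lem-funct}.

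        \item[(c)]  It vanishes in the situation of Lemma~\ref{lem-point}, because $\rho(q^* a \cup h^c) = q^* \rho(a) \cup h^c$, by Lemmas~\ref{lem-funct} and~\ref{lem-Chern}.
    \end{enumerate}

    Let $Y$ be the blowup of $W \times \bA^1$ along $Z \times \{ 0 \}$.  It is smooth.  Since $Z \times \{ 0 \}$ is a Cartier divisor in $Z \times \bA^1$, the inclusion of $Z \times \bA^1$ in $W \times \bA^1$ lifts to a closed immersion
    \[
        \widetilde{\imath}: Z \times \bA^1 \to Y
    \]
    of codimension $c$.  Pull $\bM$ back to $Y$, and let $\widetilde{a}$ be the pullback of $a$ to $Z \times \bA^1$.  By (a), we have
    \[
        e(\widetilde{\imath}, \widetilde{a}) = \widetilde{\imath}_* b \quad \text{for some } b \in \cH^0_\dR(Z \times \bA^1, \bM).
    \]

    Let $z$ be a closed point of $Z$.  The fiber of $Y \to W \times \bA^1$ over $(z, 0)$ is a projective space $\bP^c_z$, on which $\bM$ is pulled back from $z$.  Its scheme-theoretic intersection with $Z \times \bA^1$ is the fiber of $Z \times \bA^1 \to W \times \bA^1$ over $(z, 0)$, which is the reduced point $(z, 0)$.  So $\bP^c_z \to Y$ is transversal to $Z \times \bA^1$, and $\widetilde{\imath}$ pulls back to a section $s$ of $\bP^c_z \to z$.  By (G2), (b), and (c),
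    \[
        s_*\bigl(b|_{(z, 0)}\bigr) = e(\widetilde{\imath}, \widetilde{a})|_{\bP^c_z} = e(s, a|_z) = 0.
    \]
    Hence $b|_{(z, 0)} = 0$, by Lemma~\ref{lem-point}.

    With respect to a $k$-basis of $\BdR$, the components of $b$ are horizontal sections of $\DdR(\bM)$ on $Z \times \bA^1$.  They vanish at a closed point of every connected component, and so they vanish identically.  Thus $e(\widetilde{\imath}, \widetilde{a}) = 0$.  Finally, the fiber $W \to Y$ over $1 \in \bA^1$ is transversal to $Z \times \bA^1$, and $(\widetilde{\imath}, \widetilde{a})$ restricts there to $(\imath, a)$.  So $e(\imath, a) = 0$, by (b).
\end{proof}

\subsection{Comparison of cohomology with compact support}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
    By treating the connected components separately, we may assume that $U$ has pure dimension $d$.  By (P), there is a unique $\BdR$-linear isomorphism $\rho_\cpt$ such that
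    \begin{equation}\label{eq-def-rho-c}
        \langle \rho_\cpt(x), \rho(y) \rangle = \langle x, y \rangle
    \end{equation}
    for all $x \in \cH^i_{\et, \cpt}(U, \bL)$ and $y \in \cH^{2d - i}_\et\bigl(U, \bL^\vee(d)\bigr)$.  This is property (\ref{main-dual}).  The isomorphism $\rho_\cpt$ involves no choices, and it is natural in $\bL$ and $\Gal(\kbar / k)$-equivariant, because $\rho$ and both pairings are.

    In each theory, the $\BdR^+$-lattices $\Fil^0 \cH^i_\cpt(U, \bL)$ and $\Fil^0 \cH^{2d - i}\bigl(U, \bL^\vee(d)\bigr)$ are dual to each other.  On the \'etale side, this is clear.  On the de Rham side, it follows from Lemma~\ref{lem-fil-dual}, by choosing dual bases adapted to the Hodge filtrations.  Since $\rho$ matches the second lattices, $\rho_\cpt$ matches the first.  As $\Fil^a = t^a \Fil^0$, it is a filtered isomorphism.

    We have $\rho(\id_\bL) = \id_\bL$, by Lemma~\ref{lem-funct} applied to the coevaluation $\bQ_p \to \bL^\vee \otimes \bL$.  So Proposition~\ref{prop-Gysin}, for $\imath = \Delta$ and $\bM = \bL^\vee \boxtimes \bL$, gives $\rho(\delta_\et) = \delta_\dR$.  By the K\"unneth formula \cite[Th.~finitude, Cor.~1.11]{SGA45}, we can write $\delta_\et = \sum_j y_j \times x_j$.  Then $\delta_\dR = \sum_j \rho(y_j) \times \rho(x_j)$, by Lemma~\ref{lem-funct}.  By Lemma~\ref{lem-diag} in both theories, and by \eqref{eq-def-rho-c},
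    \[
        \iota\bigl(\rho_\cpt(x)\bigr) = \sum_j \, \langle \rho_\cpt(x), \rho(y_j) \rangle \, \rho(x_j) = \sum_j \, \langle x, y_j \rangle \, \rho(x_j) = \rho\bigl(\iota(x)\bigr).
    \]
    Hence, the square in (\ref{main-forget}) commutes.  Its left arrow is strict, because it is the base change of a $\bQ_p$-linear map and the filtrations come from $\BdR$ alone.  Its right arrow is then strict as well, because the horizontal arrows are filtered isomorphisms.
\end{proof}

Let us record two consequences, which are also in \cite[Sec.~5]{LLZ}.  In each theory, the \emph{interior cohomology} is the image of $\iota$.

\begin{cor}
    In the setting of Theorem~\ref{thm-main}, there is a canonical $\Gal(\kbar / k)$-equivariant isomorphism
    \[
        H^i_{\et, \cpt}(U_{\kbar}, \bL) \otimes_{\bQ_p} K \cong \bigoplus_a H^i\bigl(X, \gr^a \DR(E^\cpt)\bigr) \otimes_k K(-a).
    \]
    Moreover, $\rho$ restricts to a $\Gal(\kbar / k)$-equivariant filtered isomorphism between the \'etale and de Rham interior cohomology, tensored with $\BdR$.
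\end{cor}
\begin{proof}
    The first isomorphism is $\gr^0(\rho_\cpt)$, by the degeneration in Lemma~\ref{lem-fil-dual}.  The second assertion follows from Theorem~\ref{thm-main}(\ref{main-forget}), which also shows that the subspace and quotient filtrations on the image of $\iota$ agree.
\end{proof}

\end{document}
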